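\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage,mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sub}[2]{#1\langle#2\rangle}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\title{Rainbow arithmetic progressions of every difference\\ in infinite words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer a question asked by Grytczuk in 2002. An infinite word is $k$-rainbow if, for every $r\ge1$, any $kr$ consecutive positions contain a $k$-term arithmetic progression of difference $r$ that carries $k$ distinct letters. For $k=2$, these are the square-free words. Grytczuk showed that the least size $T(k)$ of an alphabet admitting such a word lies between $k+1$ and $O(k^3)$, and asked whether $T(k)=O(k)$. We prove that $T(k)=k+O(k^{0.525})$, and that $T(p)=p+O(\ln^4p)$ when $p$ is prime. We also prove that $T(k)-k$ is unbounded. The upper bounds come from a multi-valued morphism whose pre-image controls the differences divisible by $p$ and whose guiding sequence controls all the other differences.
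\end{abstract}

\section{Introduction}\label{sec:intro}

Thue~\cite{Thue} constructed an infinite ternary word that is \emph{square-free}, meaning that no non-empty factor is immediately followed by a copy of itself. Several strengthenings of his theorem involve arithmetic progressions. In the one considered here, the object that is repeated across $k$ adjacent factors of the same length is a position, and the letters found at that position must all differ.

Let $k\ge2$. We say that an infinite word $w=w_0w_1w_2\ldots$ is \emph{$k$-rainbow} if, for all integers $r\ge1$ and $a\ge0$, there is an integer $x$ with $a\le x<a+r$ such that the letters
\[
w_x,\ w_{x+r},\ w_{x+2r},\ \ldots,\ w_{x+(k-1)r}
\]
are pairwise distinct. Let $T(k)$ be the least size of an alphabet over which such a word exists. A word is $2$-rainbow exactly when it is square-free, so $T(2)=3$.

These words were introduced by Grytczuk~\cite{Grytczuk} under the name of $k$-nonrepetitive colorings. He noted that $T(k)\ge k+1$, deduced $T(k)=O(k^3)$ from the Lov\'asz Local Lemma, and left the following problem open.

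\begin{question}[Grytczuk, 2002 \cite{Grytczuk}]\label{q:main}
Is it true that $T(k)=O(k)$?
\end{question}

We know of no later improvement of either bound. The difficulty is that $r$ is arbitrary. When $k$ letters are drawn at random among $Ck$, the probability that they are distinct is exponentially small in $k$, so a uniformly random word fails for all $r$ up to an exponential function of $k$. Much of the later work on arithmetic progressions in words asks instead for square-free subsequences along finitely many differences~\cite{CurrieSimpson,GKW,LMOPS}.

Our approach has a parallel in that line of work. Currie, Harju, Ochem and Rampersad~\cite{CHOR} used a multi-valued morphism to show that, for $p\ge30$, any ternary word can be placed on the multiples of $p$ in a ternary square-free word. Del\'epine, Ochem and Rosenfeld~\cite{DOR} developed this into a method for handling two differences at once. They take a morphism or a transducer that guarantees one family of constraints for all choices of a \emph{guiding sequence}, and they then spend the guiding sequence on a second, sparse family of constraints. We divide the work in the same way. Here the first family consists of the differences divisible by a prime $p$, and the second consists of all the other differences. The second family is infinite, and our main task is to meet it with sparse modifications. The images of a letter under our morphism differ in their letters, whereas in \cite{CHOR,DOR} they differ in length.

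We give a positive answer to Question~\ref{q:main} and determine $T(k)$ asymptotically. More precisely, we prove that
\begin{itemize}
\item $T(k)\le 6k-4$ for every $k\ge2$ (Proposition~\ref{prop:linear}),
\item $T(p)\le p+O(\ln^4p)$ for every prime $p$ (Theorem~\ref{thm:prime}),
\item $T(k)\le k+O(k^{0.525})$ for every $k$, so that $T(k)\sim k$ (Corollary~\ref{cor:all}), and
\item $T(k)-k$ tends to infinity along a set of density $1$, and is at least $(1-o(1))\sqrt{2\ln k/\ln\ln k}$ for infinitely many $k$ (Theorem~\ref{thm:lower}).
\end{itemize}
In particular, the lower bound $k+1$ has the right leading term, but no bound of the form $k+O(1)$ holds. No proof relies on a computation.

Section~\ref{sec:prelim} reduces the problem to completing a word whose subsequence modulo $p$ is prescribed, and illustrates the reduction with the linear bound. Section~\ref{sec:prime} introduces the multi-valued morphism and proves Theorem~\ref{thm:prime} and Corollary~\ref{cor:all}. Section~\ref{sec:lower} contains the lower bounds, which use the Chinese remainder theorem to align progressions of coprime differences. Section~\ref{sec:further} lists some questions that remain.

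\section{Preliminaries with an application to a linear bound}\label{sec:prelim}

Positions are non-negative integers, and $\Sigma^\omega$ is the set of infinite words over a finite alphabet $\Sigma$. Following \cite{DOR}, we write $\sub{w}{p}=w_0w_pw_{2p}\ldots$ for the \emph{subsequence modulo $p$} of $w$.

A \emph{$(k,r)$-window} is a set of $kr$ consecutive positions. Its \emph{strands} are its intersections with the $r$ residue classes modulo $r$. Each strand is an arithmetic progression with $k$ terms and difference $r$. A strand is \emph{rainbow} in $w$ if its positions carry pairwise distinct letters of $w$, and $w$ is \emph{$(k,r)$-rainbow} if every $(k,r)$-window has a rainbow strand. Thus $w$ is $k$-rainbow if and only if it is $(k,r)$-rainbow for every $r\ge1$. A $k$-rainbow word is $k'$-rainbow for $2\le k'\le k$, so the function $T$ is non-decreasing.

\begin{observation}\label{obs:lift}
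If $\sub{w}{p}$ is $(k,r)$-rainbow, then $w$ is $(k,pr)$-rainbow.
\end{observation}

Indeed, the multiples of $p$ in a $(k,pr)$-window $W$ are the integers $pn$ with $n$ in some $(k,r)$-window. Multiplying by $p$ a strand of the latter that is rainbow in $\sub{w}{p}$ gives a strand of $W$ that is rainbow in $w$.

This suggests leaving the differences divisible by $p$ to the subsequence modulo $p$. We call $w\in\Sigma^\omega$ a \emph{$(k,p)$-completion} of $t\in\Sigma^\omega$ if $\sub{w}{p}=t$ and $w$ is $(k,r)$-rainbow for every $r$ that is not divisible by $p$. Completions can be iterated, as in the construction of Toeplitz words~\cite{JacobsKeane}.

\begin{lemma}\label{lem:iterate}
Let $k,p\ge2$. If every word of $\Sigma^\omega$ has a $(k,p)$-completion in $\Sigma^\omega$, then $T(k)\le|\Sigma|$.
\end{lemma}

\begin{proof}
For $j\ge0$, let $X_j$ be the set of words of $\Sigma^\omega$ that are $(k,r)$-rainbow for every $r$ not divisible by $p^j$. We have $X_0=\Sigma^\omega$. By Observation~\ref{obs:lift}, a completion of a word of $X_j$ belongs to $X_{j+1}$, so no $X_j$ is empty. The sets $X_j$ are closed in the compact space $\Sigma^\omega$ and form a decreasing sequence. They therefore have a common element, and this word is $k$-rainbow.
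\end{proof}

Once a prime $p$ is fixed, we call the multiples of $p$ \emph{heads} and the other positions \emph{inner} positions. The \emph{default letter} of an inner position $x$ is its residue $\bar x\in\{1,\ldots,p-1\}$ modulo $p$. If $k\le p$ and $p\nmid r$, then the positions of a strand of a $(k,r)$-window have distinct residues modulo $p$. Hence, if we write $t$ on the heads and the default letters elsewhere, only a head can prevent such a strand from being rainbow. When $p$ is larger than $2k$, this is easy to repair.

\begin{proposition}\label{prop:linear}
For every $k\ge2$, we have $T(k)\le6k-4$.
\end{proposition}

\begin{proof}
By Bertrand's postulate, there is a prime $p$ with $2k<p<4k$. Let $\Sigma$ consist of the letters $1,\ldots,p-1$, together with a new letter $c'$ for each $c\in\{1,\ldots,k-1\}\cup\{p-k+1,\ldots,p-1\}$. Then $|\Sigma|=p+2k-3\le6k-4$. Given $t\in\Sigma^\omega$, set $w_{pn}=t_n$ for all $n\ge0$. For an inner position $x$ with $\bar x=c$, set
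\[
w_x=\begin{cases}
c' & \text{if there is $n\ge0$ such that $|x-pn|<k$ and $t_n=c$,}\\
c & \text{otherwise.}
\end{cases}
\]
The letter $c'$ exists whenever the first case applies. Inner positions with different residues modulo $p$ receive different letters. We check that $w$ is a $(k,p)$-completion of $t$, after which Lemma~\ref{lem:iterate} applies.
\begin{itemize}
\item If $r=1$, then a window contains at most one head, and its inner positions carry distinct letters. Suppose that it contains a head $pn$ and an inner position $x$, and let $c=\bar x$. Since $p>2k$, the position $pn$ is the only head at distance less than $k$ from $x$. So $w_x=c'$ if $t_n=c$, and $w_x=c$ if $t_n\ne c$. In both cases $w_x\neq w_{pn}$.
\item If $r\ge2$ and $p\nmid r$, then a window contains at most $\lceil kr/p\rceil\le\lceil r/2\rceil<r$ heads. One of its $r$ strands therefore consists of inner positions only, and this strand is rainbow.\qedhere
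\end{itemize}
\end{proof}

In this proof, the letters between two consecutive heads depend only on $t_n$ and $t_{n+1}$. The map $t\mapsto w$ is thus a transducer of the same kind as the one used in \cite{DOR} for the difference $6$.

\section{Prime $k$}\label{sec:prime}

The proof of Proposition~\ref{prop:linear} wastes letters in two ways: it takes $p$ large in order to avoid the heads, and it duplicates many default letters. In this section we take $k=p$, so that every strand contains a head, and we make all the repairs with one small set of spare letters.

\begin{theorem}\label{thm:prime}
For every prime $p$, we have $T(p)<p+2^{23}\lceil3+2\ln p\rceil^4$.
\end{theorem}

We fix a prime $p$ and set
\[
L=\lceil3+2\ln p\rceil,\qquad M=64L,\qquad K=8LM,\qquad s=32K^2=2^{23}L^4.
\]
We will often use the inequality
\begin{equation}\label{eq:L}
e^{-L}\le e^{-3}p^{-2}.
\end{equation}
If $p<M$, then Proposition~\ref{prop:linear} gives $T(p)<p+5M<p+s$. We may therefore assume that $p\ge M$.

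\subsection{A multi-valued morphism}

Let $S$ be a set of $s$ \emph{spare} letters, disjoint from $\{1,\ldots,p-1\}$, and let $\Sigma=\{1,\ldots,p-1\}\cup S$. We define a multi-valued morphism $h$ on $\Sigma$ by taking as images of a letter $a$ all the words
\[
a\,y_1y_2\ldots y_{p-1}\qquad\text{with $y_c\in\{c\}\cup S$ for $1\le c\le p-1$.}
\]
A \emph{guiding sequence} $\Gamma=(\gamma_n)_{n\ge0}$ is a sequence of such words $y_1\ldots y_{p-1}$. For $t\in\Sigma^\omega$, it selects the image
\[
h_\Gamma(t)=t_0\gamma_0\,t_1\gamma_1\,t_2\gamma_2\ldots
\]
Whatever $\Gamma$ is, we have $\sub{h_\Gamma(t)}{p}=t$. Our goal is the following statement.

\begin{proposition}\label{prop:completion}
For every $t\in\Sigma^\omega$, there is a guiding sequence $\Gamma$ such that $h_\Gamma(t)$ is a $(p,p)$-completion of $t$.
\end{proposition}

From now on, $t$ is fixed. Choosing $\Gamma$ amounts to choosing a set $F$ of inner positions, which we call \emph{marked}, and a spare letter for each marked position. The other inner positions keep their default letters. The \emph{block} $B_n=\{pn,\ldots,pn+p-1\}$ is the set of positions occupied by the image of $t_n$.

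In the rest of this section, a \emph{window of difference $r$} is a $(p,r)$-window with $p\nmid r$, and all strands are strands of such windows. A strand meets each residue class modulo $p$ exactly once, so it has exactly one head $pn$. If $t_n\notin S$, then it also has exactly one inner position $x$ with $\bar x=t_n$, which we call its \emph{conflict}. If $t_n\in S$, then it has no conflict.

\begin{observation}\label{obs:criterion}
A strand is rainbow in $h_\Gamma(t)$ provided that
\begin{itemize}
\item its conflict, if it has one, is marked, and
\item its head and its marked positions carry pairwise distinct letters.
\end{itemize}
\end{observation}

Indeed, the unmarked inner positions of the strand carry distinct default letters. None of these letters is spare, and by the first condition none of them is the letter of the head.

Marking every conflict would be too expensive, but we only need one rainbow strand out of $r$ in each window of difference $r$. The conflict of such a strand is at most $r$ blocks away from its head. We will therefore mark a position with a probability that is inversely proportional to its distance, counted in blocks, from the nearest head carrying its default letter. Formally, for an inner position $x\in B_b$, let $d(x)$ be the least integer $d\ge1$ such that
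\[
d=p\qquad\text{or}\qquad \bar x\in\{t_n: n\ge0,\ b-d<n\le b+d\}.
\]

\begin{lemma}\label{lem:depth}
The function $d$ has the following properties.
\begin{enumerate}
\item If $x$ is the conflict of a strand of difference $r$, then $d(x)\le\min(r,p)$.
\item For every block, the sum of $1/d(x)$ over its inner positions is at most $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, let $x\in B_b$ and let $pn$ be the head of the strand, so that $t_n=\bar x$. From $|x-pn|<pr$ and $pb<x<p(b+1)$, we obtain $b-r<n\le b+r$. Hence $d(x)\le r$, and $d(x)\le p$ holds by definition.

For the second item, let $1\le d<p$. An inner position $x\in B_b$ with $d(x)=d$ satisfies $\bar x=t_{b-d+1}$ or $\bar x=t_{b+d}$, so there are at most two of them. The positions with $d(x)=p$ contribute less than $1$ in total. The sum is therefore at most $1+2\sum_{d=1}^{p-1}1/d\le3+2\ln p$.
\end{proof}

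\subsection{Choosing the guiding sequence}

We first choose the marked positions, and then their letters. Both steps use the following form of the Local Lemma~\cite{ErdosLovasz}. It is not new: criteria of this type, and the induction that proves them, are found in the work of Bernshteyn~\cite{Bernshteyn}, Rosenfeld~\cite{Rosenfeld}, and Wanless and Wood~\cite{WanlessWood}. We include the short proof.

\begin{lemma}\label{lem:local}
Let $(X_v)_{v\in V}$ be countably many independent random variables, each with finitely many values. Let $\mathcal E$ be a countable family of events, where each $E\in\mathcal E$ is determined by the variables indexed by a finite non-empty set $V_E$. Suppose that there is $\tau>1$ such that, for every $v\in V$,
\[
\sum_{E\in\mathcal E\,:\,v\in V_E}\tau^{|V_E|}\,\Prob(E)\le\tau-1.
\]
Then each variable can be given a value of positive probability so that no event of $\mathcal E$ occurs.
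\end{lemma}

\begin{proof}
For a finite set $U\subseteq V$, let $f(U)$ be the probability that no event $E$ with $V_E\subseteq U$ occurs. We show by induction on $|U|$ that $f(U)\ge f(U\setminus\{v\})/\tau$ for all $v\in U$. An event $E$ is independent of the variables indexed by $U\setminus V_E$, so
\[
f(U)\ge f(U\setminus\{v\})-\sum_{E\,:\,v\in V_E\subseteq U}\Prob(E)\,f(U\setminus V_E).
\]
For each term of the sum, the induction hypothesis gives $f(U\setminus V_E)\le\tau^{|V_E|-1}f(U\setminus\{v\})$. The sum is thus at most $(1-1/\tau)f(U\setminus\{v\})$, which proves the claim. Since $f(\emptyset)=1$, we get $f(U)>0$ for every finite $U$, and the lemma follows by compactness.
\end{proof}

We call $\tau^{|V_E|}\Prob(E)$ the \emph{cost} of $E$. To sum costs over windows, we group the windows by \emph{level}, the level of a window of difference $r$ being $\lceil r/p\rceil$. A window of level $u$ has at most $p^2u$ positions, and at most $p$ differences have level $u$. Consequently,
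\begin{equation}\label{eq:count}
\text{every position belongs to at most $p^3u$ windows of level $u$.}
\end{equation}

Given a set $F$ of marked positions, we say that a strand is \emph{usable} if it has at most $K$ marked positions and its conflict, if it has one, is marked.

\begin{lemma}\label{lem:marks}
There is a set $F$ of inner positions such that
\begin{enumerate}
\item $F$ contains every inner position $x$ with $d(x)\le M$,
\item every block contains at most $K$ positions of $F$, and
\item every window of difference $r>M$ and level $u$ has at least $Lu$ usable strands.
\end{enumerate}
\end{lemma}

\begin{proof}
Mark the inner positions independently, each position $x$ with probability
\[
\nu(x)=\min\bigl(1,\,M/d(x)\bigr).
\]
The first item holds for every choice of values of positive probability. For a set $A$ of positions, let $\nu(A)$ be the sum of $\nu(x)$ over the inner positions $x\in A$. By Lemma~\ref{lem:depth}, every block $B$ satisfies $\nu(B)\le LM$. We will use the standard bound
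\[
\Ex\, e^{\lambda Z}\le\exp\bigl((e^\lambda-1)\,\Ex Z\bigr),
\]
which holds for every real $\lambda$ when $Z$ is a sum of independent indicator variables.

Let $Z$ be the number of marked positions in a block. With $\lambda=1$, Markov's inequality gives
\begin{equation}\label{eq:block}
\Prob(Z>K)\le e^{-K}e^{2LM}=e^{-6LM}\le e^{-L}.
\end{equation}

Now let $W$ be a window of difference $r>M$ and level $u$. It meets at most $r+1\le2r$ blocks, so $\nu(W)\le2rLM$. Hence at least $r/2$ of its strands $P$ satisfy $\nu(P)\le4LM=K/2$. Consider such a strand. By Markov's inequality, with probability at least $1/2$, fewer than $K$ of its positions other than the conflict are marked. Independently of this, its conflict, if it has one, is marked with probability at least $M/\min(r,p)$. Here we use Lemma~\ref{lem:depth} and the inequality $M\le\min(r,p)$. So the strand is usable with probability at least $M/(2\min(r,p))$.

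The strands of $W$ are disjoint. The number $Y$ of usable strands of $W$ is therefore a sum of independent indicator variables, and
\[
\Ex Y\ge\frac r2\cdot\frac{M}{2\min(r,p)}=\frac M4\max\Bigl(1,\frac rp\Bigr)\ge\frac{Mu}{8}=8Lu.
\]
Taking $\lambda=-1$ and using $1-e^{-1}>1/2$, we obtain
\begin{equation}\label{eq:window}
\Prob(Y<Lu)\le e^{Lu}\,\Ex\, e^{-Y}\le e^{Lu-4Lu}=e^{-3Lu}.
\end{equation}

We apply Lemma~\ref{lem:local} with $\tau=1+p^{-2}$ to the events in \eqref{eq:block} and \eqref{eq:window}. Fix an inner position $x$.
\begin{itemize}
\item The position $x$ lies in one block. The corresponding event depends on fewer than $p$ variables, so by \eqref{eq:L} its cost is at most $e\cdot e^{-L}\le e^{-2}p^{-2}$.
\item The event of a window of level $u$ depends on at most $p^2u$ variables, so its cost is at most $e^ue^{-3Lu}\le e^{-8u}p^{-6}$. By \eqref{eq:count}, the windows containing $x$ have total cost at most
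\[
\sum_{u\ge1}p^3u\,e^{-8u}p^{-6}\le e^{-2}p^{-2}.
\]
\end{itemize}
The two contributions add up to less than $p^{-2}=\tau-1$, so all these events can be avoided.
\end{proof}

It remains to choose the spare letters. For a small difference, all the relevant positions are close to each other, and we can give them distinct letters. For a large difference, we use the many usable strands: each has few marked positions, so it is unlikely that they all repeat a letter.

\begin{proof}[Proof of Proposition~\ref{prop:completion}]
Let $F$ be given by Lemma~\ref{lem:marks}. Give each position of $F$ a letter of $S$, uniformly and independently at random. By a \emph{pair} we mean a set of two positions, one of which is marked while the other is marked or is a head. A pair \emph{collides} if its two positions carry the same letter. This happens with probability at most $1/s$, and independently for disjoint pairs. We apply Lemma~\ref{lem:local} with $\tau=2$ to two kinds of events. In each case we bound the total cost of the events that involve a given position $x\in F$.
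\begin{itemize}
\item For every pair whose positions are at distance less than $pM$, we take the event that it collides. Its cost is at most $4/s$. If such a pair contains $x$, then its other position lies in one of $2M+1$ blocks, and each block contains one head and at most $K$ marked positions. So $x$ is in at most $(2M+1)(K+1)\le2K^2$ such pairs, and their total cost is at most $8K^2/s=1/4$.

\item For every window of difference $r>M$ and level $u$, we fix $Lu$ usable strands. For every way of selecting one pair inside each of these strands, we take the event that all the selected pairs collide. A usable strand contains at most $\binom{K+1}{2}\le K^2$ pairs, so the window gives at most $K^{2Lu}$ events. Each has probability at most $s^{-Lu}$ and depends on at most $2Lu$ variables. By \eqref{eq:L}, their total cost is at most
\[
\Bigl(\frac{4K^2}{s}\Bigr)^{Lu}=8^{-Lu}\le e^{-2Lu}\le e^{-6u}p^{-4}.
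\]
By \eqref{eq:count}, the windows containing $x$ contribute at most $\sum_{u\ge1}p^3u\,e^{-6u}p^{-4}\le1/4$.
\end{itemize}
The total is less than $\tau-1=1$. We can thus choose the spare letters so that none of these events occurs, and this choice defines $\Gamma$.

Consider a window of difference $r$. If $r\le M$, take any of its strands. The conflict $x$ of this strand, if it has one, satisfies $d(x)\le M$ by Lemma~\ref{lem:depth}, and is therefore marked. Any two positions of the strand are at distance less than $pM$, so the strand contains no colliding pair. If $r>M$, then one of the fixed usable strands contains no colliding pair, since otherwise an event of the second kind would occur. In both cases, Observation~\ref{obs:criterion} provides a rainbow strand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
The case $p<M$ was treated at the beginning of the section. For $p\ge M$, Proposition~\ref{prop:completion} and Lemma~\ref{lem:iterate} give $T(p)\le|\Sigma|=p-1+s$.
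\end{proof}

\subsection{From primes to all $k$}

Since $T$ is non-decreasing, Theorem~\ref{thm:prime} bounds $T(k)$ in terms of the least prime $p\ge k$. We use the following estimate for gaps between primes.

\begin{theorem}[Baker, Harman, Pintz, 2001 \cite{BHP}]\label{thm:bhp}
For every sufficiently large $x$, the interval $[x-x^{0.525},x]$ contains a prime.
\end{theorem}

For large $k$, taking $x=k+2k^{0.525}$ yields a prime $p$ with $k\le p\le k+2k^{0.525}$. Together with the bound $T(k)\ge k+1$, this gives our asymptotic answer to Question~\ref{q:main}.

\begin{corollary}\label{cor:all}
We have $T(k)=k+O(k^{0.525})$. In particular, $T(k)/k$ tends to $1$.
\end{corollary}

\section{Composite $k$ and lower bounds}\label{sec:lower}

Our constructions depend on a prime close to $k$. In this section we show that the arithmetic of the integers near $k$ also matters for lower bounds: small prime factors of $k,k+1,k+2,\ldots$ force additional letters.

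\begin{theorem}\label{thm:lower}
For every $n\ge1$, the set of integers $k$ with $T(k)\ge k+n$ has natural density $1$. Moreover, there is an infinite sequence of integers $k$ along which
\[
T(k)\ge k+(1-o(1))\sqrt{\frac{2\ln k}{\ln\ln k}}\,.
\]
\end{theorem}

We do not know which strand of a window is rainbow. However, strands with pairwise coprime differences occur in every relative position, so somewhere they separate any prescribed short list of pairs of positions. The arrangement below is the classical one that produces large square arrays of pairs of non-coprime integers~\cite{Erdos}.

\begin{lemma}\label{lem:crt}
Let $k\ge2$ and $n\ge1$. Suppose that there are pairwise coprime integers $r_{i,j}\ge2$, indexed by $0\le i\le j<n$, such that $r_{i,j}$ divides $k+j-i$ and the product $Q$ of all the $r_{i,j}$ is at most $k-n+1$. Then $T(k)\ge k+n$.
\end{lemma}

\begin{proof}
Let $w$ be a $k$-rainbow word. For each $(i,j)$, the window $\{0,\ldots,kr_{i,j}-1\}$ has a rainbow strand of difference $r_{i,j}$. Let $\rho_{i,j}$ be its residue class modulo $r_{i,j}$. By the Chinese remainder theorem, there is an integer $x$ with $0\le x<Q$ such that
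\[
x+i\equiv\rho_{i,j}\pmod{r_{i,j}}\qquad\text{for all $0\le i\le j<n$.}
\]
We claim that the $k+n$ positions $x,\ldots,x+k+n-1$ carry distinct letters. Two positions at distance less than $k$ do so because $w$ is $(k,1)$-rainbow. Any other two of these positions can be written as $x+i$ and $x+k+j$ with $0\le i\le j<n$. As $r_{i,j}$ divides $k+j-i$, both are congruent to $\rho_{i,j}$ modulo $r_{i,j}$. Both are at most $Q+k+n-2<2k\le kr_{i,j}$. They thus belong to the same rainbow strand, and their letters differ.
\end{proof}

For instance, taking $n=2$, $r_{0,0}=2$, $r_{1,1}=3$ and $r_{0,1}=5$ shows that $T(54)\ge56$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $n\ge1$ and $\varepsilon>0$. The sum of the reciprocals of the primes diverges, so there are pairwise disjoint finite sets $A_{i,j}$ of primes, indexed by $0\le i\le j<n$, such that
\[
\prod_{q\in A_{i,j}}\Bigl(1-\frac1q\Bigr)<\frac{\varepsilon}{n^2}.
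\]
This product is the density of the integers $k$ for which $k+j-i$ has no divisor in $A_{i,j}$. Outside a set of integers $k$ of density less than $\varepsilon$, we can therefore choose a divisor $r_{i,j}\in A_{i,j}$ of $k+j-i$ for every $(i,j)$. The product of these divisors is bounded independently of $k$, so Lemma~\ref{lem:crt} applies as soon as $k$ is large enough. Since $\varepsilon$ is arbitrary, the first statement follows.

For the second statement, let the $r_{i,j}$ be the first $m=n(n+1)/2$ primes, in any order, and let $Q$ be their product. By the Chinese remainder theorem, there is an integer $k$ with $Q+n-1\le k<2Q+n-1$ such that $k\equiv i-j\pmod{r_{i,j}}$ for every $(i,j)$. Lemma~\ref{lem:crt} gives $T(k)\ge k+n$. As $n$ tends to infinity, the prime number theorem yields
\[
\ln k\sim\ln Q\sim m\ln m\sim n^2\ln n .
\]
Hence $\ln\ln k\sim2\ln n$ and $n^2\sim2\ln k/\ln\ln k$.
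\end{proof}

\section{Further remarks and open problems}\label{sec:further}

\paragraph{The second-order term}
The exponent $0.525$ in Corollary~\ref{cor:all} comes only from Theorem~\ref{thm:bhp}, and any smaller positive exponent for prime gaps carries over. If consecutive primes near $k$ differ by $O(\ln^2k)$, as Cram\'er conjectured~\cite{Cramer}, then $T(k)=k+O(\ln^4k)$ for every $k$. By Theorem~\ref{thm:lower}, such a bound would be optimal up to the power of the logarithm. A construction that does not need a prime period might give it unconditionally.

\begin{question}
Is there a constant $C$ such that $T(k)\le k+O(\ln^Ck)$ for every $k$?
\end{question}

\paragraph{Prime values}
For $n\ge2$, Lemma~\ref{lem:crt} requires $k$ to have at least $n$ distinct prime factors. It therefore says nothing new about prime $k$, which is the case where our upper bound is strongest.

\begin{question}
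Is $T(p)-p$ bounded as $p$ ranges over the primes? Is there an integer $k\ge3$ with $T(k)=k+1$?
\end{question}

\paragraph{Explicit words}
The completion in Proposition~\ref{prop:linear} is given by an explicit rule, whereas the guiding sequence in Proposition~\ref{prop:completion} comes from a probabilistic argument.

\begin{question}
Do morphic $k$-rainbow words exist over $k+o(k)$ letters?
\end{question}

\end{document}
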